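\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\hz}{\hat{z}}

\begin{document}

\begin{center}
{\Large \bf Non-accessible Critical Points via Inverse Branches}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of Kiwi's theorem that a Cremer fixed point
approximated by small cycles forces a polynomial to have a non-accessible
critical point in its Julia set. The small cycles are counted as attracting
cycles of an inverse branch, without using the external rays that land on them.
\end{abstract}

\section{Introduction.}

The Julia set of a polynomial with a Cremer point is never locally connected,
and its points need not be endpoints of paths coming from its complement.
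One would like to know which points cannot be reached in this way.
\medskip

A fixed point is {\it approximated by small cycles} if each of its
neighborhoods contains infinitely many cycles. J.-C.~Yoccoz \cite{Y} proved
that quadratic Cremer fixed points have this property, and J.~Kiwi \cite{K}
proved that, in any degree, it puts a critical point out of reach. The purpose
of this paper is to give a simpler proof of Kiwi's results.

\begin{theo}[Kiwi]
Suppose that a polynomial $P$ has a Cremer fixed point approximated by small
cycles. Then $P$ has a critical point $c\in J_P$ such that neither $c$ nor
$P(c)$ is accessible from $\C\sm J_P$.
\end{theo}

The quadratic case needs no hypothesis on cycles.

\begin{coro}[Kiwi]
If a quadratic polynomial $P$ has a Cremer periodic point, then its critical
point lies in $J_P$ and is not accessible from $\C\sm J_P$.
\end{coro}

When the Julia set is connected, more can be said in terms of external rays.
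The next statement is Kiwi's, apart from the additional clause $v\neq\hz$.

\begin{theo}
Suppose that $J_P$ is connected and that $\hz$ is a Cremer fixed point of $P$
approximated by small cycles. Then $P$ has a critical value $v\in J_P$,
$v\neq \hz$, which is not accessible from $\C\sm J_P$, and every external ray
whose closure contains $v$ also has $\hz$ in its closure.
\end{theo}

The plan of cutting the plane along closed rays until $P$ becomes invertible
comes from \cite{K}. So do the use of the Goldberg--Milnor theorem \cite{GM},
which is credited there to A.~Poirier, and the reduction to connected Julia
sets. Kiwi first builds a system of rays that separates all Cremer points and
periodic Fatou components, and refines it until it is compatible with all the
critical orbits. He then applies the landing theorem for repelling periodic
points to the small cycles, and shows that the angles obtained are periodic
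under a monotone circle map. A separate argument is needed when $\hz$ is a
critical value. L.~Petracovici \cite{Pe} extended the result to rational maps
with a completely invariant attracting Fatou component. Rays landing on small
cycles, and their cyclic order, are also the tool in F.~Przytycki's recent
count of such cycles for quadratic polynomials \cite{Pr}.
\medskip

We need neither the landing theorem for repelling points nor the theory of
circle maps. They are replaced by one observation: {\it an inverse branch of
$P$ on a region cut out by $N$ closed rays has at most $N$ attracting cycles},
because every basin borders on one of the rays. This is modeled on Fatou's
principle that an attracting basin must contain a singularity. It is a
holomorphic counterpart of the bound of A.~Nogueira and B.~Pires
\cite[Theorem~A.1]{NP} on the cycles of a piecewise increasing contraction of
the interval. The count applies to any collection of rays, so no compatibility
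with critical orbits has to be arranged. The case where $\hz$ is a critical
value also needs no separate treatment. The substantial theorems that we quote
are all used in \cite{K} as well.
\bigskip

\noindent
The contents are as follows.
\smallskip

Section 2 fixes the notation and recalls some classical facts.
\smallskip

Section 3 contains three lemmas. The first cuts a Fatou component away from the
Cremer point, the second constructs the inverse branch, and the third counts
its cycles.
\smallskip

In Section 4, Theorem 1.3 is obtained by putting the lemmas together, and
Theorem 1.1 follows by straightening.

\section{Small Cycles and External Rays.}

Let $P$ be a polynomial of degree $d\geq 2$, which we may take to be monic. We
write $P^n$ for its iterates, $K_P$ for its filled Julia set,
$J_P=\partial K_P$ for its Julia set, and $A=\C\sm K_P$ for the basin of
infinity. Our general reference is \cite{M}.
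\medskip

A fixed point in $J_P$ is a {\it Cremer point} if its multiplier has modulus
one and is not a root of unity. A fixed point of any other type has a
neighborhood containing no other cycle \cite[\S\S 8--11]{M}. Hence a fixed
point approximated by small cycles is automatically a Cremer point. By a
theorem of Fatou, all but finitely many cycles of $P$ are repelling
\cite[\S 13]{M}. By a theorem of Sullivan \cite{S}, every Fatou component is
eventually periodic.
\medskip

A point $z\in J_P$ is {\it accessible} from an open set $V\subset\C\sm J_P$ if
some path $\gamma:[0,1)\to V$ tends to $z$. If $z$ is accessible from
$\C\sm J_P$, then so is $P(z)$, by the path $P\circ\gamma$.
\medskip

Suppose now that $J_P$ is connected, so that all critical points lie in $K_P$.
The B\"ottcher map $\phi:\{|\zeta|>1\}\to A$ is a conformal isomorphism with
$P(\phi(\zeta))=\phi(\zeta^d)$. The images under $\phi$ of the circles
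$|\zeta|=r$ are the {\it equipotentials}, and the images
$$R_t=\{\phi(re^{2\pi i t}) : r>1\},\qquad t\in\mathbb{R}/\mathbb{Z},$$
of the radial lines are the {\it external rays}. The preimage of a ray consists
of $d$ rays, each mapped onto it homeomorphically. The closure $\overline R$ of
a ray in $\C$ is called a {\it closed ray}. It is contained in $R\cup J_P$, and
$R$ {\it lands at} $z$ if $\overline R\sm R=\{z\}$. We use three standard facts.
\smallskip

(A) A point accessible from $A$ is the landing point of a ray (Lindel\"of; see
\cite[\S 17]{M}).

(B) A ray with $P(R)=R$ lands at a repelling or parabolic fixed point
\cite[\S 18]{M}.

(C) If arcs $\sigma_n\subset A$ have bounded length in the hyperbolic metric of
$A$, and $\operatorname{dist}(\sigma_n,J_P)\to0$, then their Euclidean
diameters tend to $0$ \cite[\S 3]{M}.

\section{Cutting Lemmas.}

In this section $J_P$ is connected and $\hz$ is a Cremer fixed point of $P$.
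A {\it cut} is a non-empty finite union $\Gamma$ of closed rays with
$\hz\notin\Gamma$. The rays are not required to land. For example,
$\overline{R_0}$ is a cut, by (B). We denote by $U_\Gamma$ the component of
$\C\sm\Gamma$ that contains $\hz$. It is simply connected, because
$\Gamma\cup\{\infty\}$ is a connected compact subset of the sphere. A finite
union of cuts is a cut, and enlarging $\Gamma$ can only shrink $U_\Gamma$.

\begin{lem}
For every bounded Fatou component $W$ there is a cut $\Gamma$ with
$\overline W\cap U_\Gamma=\emptyset$.
\end{lem}

This is the only place where we need the following result
\cite[Theorem 3.3]{GM}.

\begin{theo}[Goldberg and Milnor]
Let $\Gamma_0$ be the union of the closures of the fixed rays of a polynomial
with connected Julia set. Consider the fixed points that do not lie on
$\Gamma_0$, and the invariant immediate parabolic basins. Each component of
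$\C\sm\Gamma_0$ contains exactly one of these objects.
\end{theo}

\noindent
{\bf Proof of Lemma 3.1:} By Sullivan's theorem there is an $m\geq1$ such that
$W'=P^m(W)$ is invariant under $P^m$. Then $W'$ either contains a fixed point
of $P^m$ or is an invariant parabolic basin of $P^m$. The closures of the rays
fixed by $P^m$ form a cut $\Gamma_0$, by (B), and Theorem 3.2 applied to $P^m$
gives $W'\cap U_{\Gamma_0}=\emptyset$.

Since $P^m$ is an open map, the preimage of a closed ray is a finite union of
closed rays. So $\Gamma=P^{-m}(\Gamma_0)$ is a cut, and
$P^m(U_\Gamma)\subset U_{\Gamma_0}$. Thus the open set $U_\Gamma$ misses $W$,
and therefore misses $\overline W$. \hfill $\Box$
\bigskip

As $P'(\hz)\neq0$, there is a local inverse of $P$ that fixes $\hz$.

\begin{lem}
Let $\Gamma$ be a cut such that $U_\Gamma\sm\{\hz\}$ contains no critical
value. Then this local inverse extends to a holomorphic map $g:U_\Gamma\to\C$
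with $P\circ g=\mathrm{id}$.
\end{lem}

\noindent
{\bf Proof:} The map $P$ is a covering over $U_\Gamma\sm\{\hz\}$, so the local
inverse can be continued along every path in this punctured topological disc.
The fundamental group is generated by a small circle around $\hz$, along which
the local inverse returns to itself. Hence the continuation is single valued.
\hfill $\Box$
\bigskip

The main point is the next lemma. It does not assume that $g$ maps $U_\Gamma$
into itself.

\begin{lem}
Let $\Gamma$ be a cut made of $N$ closed rays, and let $g:U_\Gamma\to\C$ be
holomorphic with $P\circ g=\mathrm{id}$. Then at most $N$ repelling cycles of
$P$ are cycles of $g$.
\end{lem}

\noindent
{\bf Proof:} Write $U=U_\Gamma$ and let $Z$ be such a cycle. It is attracting
for $g$, so its basin
$$B=\{z : g^n(z)\in U \text{ for all } n\geq0, \text{ and }
\operatorname{dist}(g^n(z),Z)\to0\}$$
is an open neighborhood of $Z$ with $g(B)\subset B$. Different cycles have
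disjoint basins. Since $Z\subset J_P=\partial A$, the basin $B$ meets $A$.
\medskip

{\it Claim 1:} Let $\sigma\subset A$ be a compact smooth arc that meets $B$. If
$g^n(\sigma)\subset U$ for all $n\geq 0$, then $\sigma\subset B$.
\smallskip

Indeed, $P:A\to A$ is a covering, so all the arcs $g^n(\sigma)$ have the same
hyperbolic length. They contain points that approach $Z\subset J_P$. By (C)
their diameters tend to $0$, so the whole arcs approach $Z$.
\medskip

{\it Claim 2:} A ray $R$ that meets $B$ is contained in $B$.
\smallskip

Such a ray is not one of the $N$ rays of $\Gamma$. It is therefore disjoint
from $\Gamma$, and lies in $U$. Its image $g(R)$ is again a ray that meets $B$.
By induction $g^n(R)\subset U$ for all $n$, and Claim 1 applies to the subarcs
of $R$.
\medskip

Now start at a point of $B\cap A$ and travel counterclockwise along its
equipotential. The equipotential meets $\Gamma$, so we reach a first point $w$
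outside $B$. Let $\sigma$ be the arc traveled, so that
$\sigma\sm\{w\}\subset B$. By Claim 1, there is a least $n\geq0$ with
$g^n(w)\notin U$. Then $g^n$ is defined and continuous on $\sigma$, and
$g^n(\sigma)$ is again a counterclockwise arc of an equipotential. This arc
lies in $B\subset U$ except for its last point $g^n(w)$. That point belongs to
$\partial U\cap A$, hence to one of the $N$ rays of $\Gamma$, say $R_s$. By
Claim 2, there is an $\varepsilon>0$ such that
$$R_t\subset B\quad\text{for all } t\in(s-\varepsilon,s).$$
Two disjoint basins cannot both have this property for the same $s$. So there
are at most $N$ basins. \hfill $\Box$

\section{Non-accessible Critical Values.}

We begin with the connected case.
\medskip

\noindent
{\bf Proof of Theorem 1.3:} We claim that {\it some critical value $v\neq\hz$
belongs to $U_\Gamma$ for every cut $\Gamma$}.

Otherwise, choose for each critical value $v\neq\hz$ a cut $\Gamma_v$ with
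$v\notin U_{\Gamma_v}$, and let $\Gamma$ be the union of these cuts and
$\overline{R_0}$. Lemma 3.3 provides an inverse branch $g$ on $U_\Gamma$. Take
a disc $D\subset U_\Gamma$ around $\hz$ on which $g\circ P=\mathrm{id}$. Every
cycle of $P$ contained in $D$ is a cycle of $g$. By Lemma 3.4 only finitely
many of these cycles are repelling, and by Fatou's theorem only finitely many
are not. This contradicts the hypothesis on $\hz$ and proves the claim.
\medskip

Let $v$ be as in the claim. By Lemma 3.1, it is not in the closure of any
bounded Fatou component. Since $v\in K_P$, it follows that $v\in J_P$, and that
$v$ is not accessible from a bounded Fatou component. If a closed ray
$\overline R$ contains $v$, then $\overline R$ cannot be a cut, so it contains
$\hz$. As $v\neq\hz$, no ray lands at $v$. By (A), $v$ is not accessible from
$A$ either. \hfill $\Box$
\bigskip

The passage to disconnected Julia sets follows \cite{K}, and we include it for
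completeness. A {\it polynomial-like map} is a proper holomorphic map
$f:D\to D'$ of degree at least $2$ between bounded simply connected plane
domains with $\overline D\subset D'$. Its filled Julia set $K_f$ consists of
the points whose orbits stay in $D$. The following is proved in
\cite[Chapter I]{DH}.

\begin{theo}[Douady and Hubbard]
Let $f$ be polynomial-like. There are a polynomial $Q$ of the same degree and a
homeomorphism $\psi$ between neighborhoods of $K_f$ and $K_Q$ such that
$\psi(K_f)=K_Q$ and $\psi\circ f=Q\circ\psi$ near $K_f$. If all critical points
of $f$ lie in $K_f$, then $K_f$ is connected.
\end{theo}

\noindent
{\bf Proof of Theorem 1.1:} Let $\hz$ be the Cremer point. Take a large round
disc $D_0\supset K_P$ that contains the closure of $P^{-1}(D_0)$, and let $D_n$
be the component of $P^{-n}(D_0)$ containing $\hz$. Each $D_n$ is simply
connected by the maximum principle, $\overline{D_{n+1}}\subset D_n$, and
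$P:D_{n+1}\to D_n$ is proper. The continuum $C=\bigcap D_n$ is the component of
$K_P$ containing $\hz$. In particular $P(C)\subset C$ and
$\partial C\subset J_P$.

Fix $n$ so large that all critical points in $D_{n+1}$ belong to $C$, and let
$f$ be the map $P:D_{n+1}\to D_n$. If $f$ were invertible, the Schwarz lemma
would give $|P'(\hz)|>1$. So $f$ is polynomial-like, and $K_f$ is connected.
Since $C\subset K_f\subset K_P$, we have $K_f=C$.
\medskip

Let $Q$ and $\psi$ be given by Theorem 4.1. Then $J_Q=\psi(\partial C)$ is
connected. The fixed point $\psi(\hz)$ of $Q$ is approximated by small cycles,
and so is a Cremer point. By Theorem 1.3, $Q$ has a critical point $c'\in J_Q$
such that $Q(c')$ is not accessible from $\C\sm J_Q$. The point
$c=\psi^{-1}(c')$ lies in $\partial C\subset J_P$, and it is critical because
$P$ is not injective near it. A path in $\C\sm J_P$ tending to $P(c)$ would
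avoid $\partial C$, and $\psi$ would carry its tail to a path in $\C\sm J_Q$
tending to $Q(c')$. Hence $P(c)$ is not accessible, and so neither is $c$.
\hfill $\Box$
\bigskip

The corollary is deduced as in \cite{K}.
\medskip

\noindent
{\bf Proof of Corollary 1.2:} Let $\hz$ be a Cremer point of period $n$. By the
renormalization theory of Douady and Hubbard \cite{DH}, $P^n$ has a
polynomial-like restriction of degree $2$ around $\hz$. After straightening,
$\hz$ becomes a Cremer fixed point of a quadratic polynomial, which is
approximated by small cycles \cite{Y}. Thus Theorem 1.1 applies to $P^n$, and
gives a non-accessible critical value of $P^n$ in $J_P$. This value is a
forward image of the critical point of $P$, which therefore lies in $J_P$ and
is not accessible. \hfill $\Box$

\end{document}
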